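# Exact Minimax Regret in On-line Learning of Probability Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well smooth probability distributions can be learned on-line from an arbitrary sequence of $N$ examples. For a Sobolev ball of log-densities of order $\alpha$ on the $D$-dimensional torus, and for every $2\alpha>D$, we prove that the minimax regret under logarithmic loss is
$$c_1N^{D/(2\alpha+D)}-\frac{\alpha}{2\alpha+D}\log N+c_2+o(1),$$
with explicit $c_1$ and $c_2$. A recursion built from the classical field and its Green's function attains this value up to a bounded additive term. The price of not knowing $N$ in advance is $\frac{D}{2(2\alpha+D)}\log N+O(\log\log N)$. No momentum cut-off is used.

---

Field theory gives a natural description of learning when the unknown object is a function. Bialek, Callan and Strong [1] used it to infer a probability distribution from a batch of examples. Aida [2] carried the method over to on-line learning. He obtained a Green's function update and argued that its quadratic error decays as $1/N$. That argument is an expansion around the true distribution for independent examples. Its coefficient is proportional to the volume of momentum space, and so is finite only with a cut-off.

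What is the best possible performance when the cut-off is removed and nothing is assumed about the examples? For regular models with finitely many parameters, Rissanen's formula [3] answers this question with a vanishing error. For smoothness classes of densities, to our knowledge, only orders of magnitude have been established. In this Letter we prove a formula of Rissanen's precision for the field theory, Eq. (25). We also give a recursion, Eqs. (13) and (14), that is optimal up to $O(1)$, and we find the cost of an unknown horizon, Eqs. (26) and (27).

We work on the unit torus. A field $\phi$ is a real function with zero mean, and it defines the distribution $Q_\phi=e^{-\phi}/\int e^{-\phi}$. Momenta $p$ run over $2\pi\mathbb Z^D\setminus\{0\}$. Fix a real $\alpha>D/2$ and put
$$s=\frac D{2\alpha}<1,\qquad A=(-\Delta)^\alpha,\qquad \mu_p=|p|^{2\alpha},\qquad \|\phi\|_A^2=\sum_p\mu_p|\phi_p|^2 .$$
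For integer $\alpha$, $\|\phi\|_A^2$ is the kinetic term $\int(\partial^\alpha\phi)^2$ of Ref. [2]. The sum $b=\sum_p\mu_p^{-1}$ is finite, and $\|\phi\|_\infty^2\le b\|\phi\|_A^2$.

After seeing $x_1,\dots,x_t$, an on-line algorithm announces a density $q_t$ for the next example. It thus assigns the density $q=\prod_{t<N}q_t(x_{t+1})$ to the whole sequence. Let $\ell(\phi)=\sum_{i\le N}\log Q_\phi(x_i)$ and fix $L>0$. The regret of the algorithm is
$$\mathrm{Reg}_N(q)=\sup_{x_1,\dots,x_N}\Big[\max_{\|\phi\|_A^2\le L}\ell(\phi)-\log q\Big].\tag{1}$$
By Shtarkov's theorem [4], its minimum over all algorithms is
$$\mathcal R_N=\log\int dx_1\cdots dx_N\ \max_{\|\phi\|_A^2\le L}e^{\ell(\phi)} .\tag{2}$$
The minimum is attained by the conditional distributions of the normalized integrand, which we call $q_N^*$.

We first replace the constraint by a coupling $\lambda>0$, and define
$$\ell_\lambda=\max_\phi\Big[\ell(\phi)-\frac\lambda2\|\phi\|_A^2\Big].$$
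By strict concavity and coercivity there is a unique maximizer $\hat\phi$. It is the solution of the classical equation
$$\lambda A\hat\phi=N(Q_{\hat\phi}-P_N),\qquad P_N=\frac1N\sum_i\delta_{x_i}.\tag{3}$$
Let $K_\phi(h)=\log\int Q_\phi e^{-h}+\int Q_\phi h$, the Kullback–Leibler divergence of $Q_\phi$ from $Q_{\phi+h}$. Equation (3) gives the exact identity
$$\ell(\hat\phi+h)-\frac\lambda2\|\hat\phi+h\|_A^2=\ell_\lambda-\frac\lambda2\|h\|_A^2-NK_{\hat\phi}(h).\tag{4}$$
Write $\mathrm{Var}_\phi$ for the variance under $Q_\phi$, and $\mathrm{osc}\,h=\max h-\min h$. Since $K_\phi(h)=\int_0^1(1-v)\mathrm{Var}_{\phi+vh}(h)\,dv$, we have
$$\tfrac12e^{-\mathrm{osc}\,h}\,\mathrm{Var}_\phi(h)\le K_\phi(h)\le\tfrac12e^{\mathrm{osc}\,h}\,\mathrm{Var}_\phi(h).\tag{5}$$

We now include the fluctuations. Let $\gamma_\lambda$ be the centered Gaussian prior with covariance $(\lambda A)^{-1}$. It is supported on continuous fields. Let $B_\lambda=\int e^{\ell}d\gamma_\lambda$ be the Bayesian density of the examples. The Cameron–Martin shift by $\hat\phi$ cancels the linear term, as in (4), and gives
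$$B_\lambda=e^{\ell_\lambda}J(\hat\phi),\qquad J(\phi)=\int e^{-NK_\phi(h)}\,d\gamma_\lambda(h).\tag{6}$$
The posterior law of the deviation $h$ from $\hat\phi$ is $e^{-NK_{\hat\phi}}\gamma_\lambda/J(\hat\phi)$. Put
$$T_p=\frac N{\lambda\mu_p+N},\qquad m=\sum_pT_p,\qquad \Gamma=\Gamma(\lambda)=\frac12\sum_p\log\Big(1+\frac N{\lambda\mu_p}\Big).$$
The number $m$ counts the effective degrees of freedom.

Let $\nu$ be the centered Gaussian with covariance $(\lambda A+N)^{-1}$. Its relative entropy with respect to $\gamma_\lambda$ is $\Gamma-m/2$. Under $\nu$, each $h(x)$ has variance $m/N$, so $\mathbb E_\nu K_\phi\le\log\int Q_\phi\,\mathbb E_\nu e^{-h}=m/2N$. The Gibbs variational inequality therefore gives
$$J(\phi)\ge e^{-\Gamma}\qquad\text{for every }\phi.\tag{7}$$

Define the Fisher operator $I_\phi$ by $\langle A^{1/2}h,I_\phi A^{1/2}h\rangle=\mathrm{Var}_\phi(h)$. Its diagonal entries in the Fourier basis are at most $1/\mu_p$. Jensen's inequality, applied to each entry, shows that
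$$\mathrm{tr}\,f(I_\phi)\le\sum_pf(1/\mu_p)\tag{8}$$
for concave increasing $f$ with $f(0)=0$. In particular, the one-loop term $\Gamma_\phi=\frac12\log\det(1+NI_\phi/\lambda)$ satisfies $\Gamma_\phi\le\Gamma$.

The coupling has to run with $N$. Let $v_D$ be the volume of the unit ball, and let
$$a=\frac{\pi v_D}{2(2\pi)^D\sin\pi s},$$
which is the constant $R$ of Ref. [2]. As $y=N/\lambda\to\infty$, Riemann sums give
$$m\sim2sa\,y^s,\qquad \sum_pT_pT_{p+k}\sim(1-s)m\tag{9}$$
for each fixed lattice vector $k$, including $k=0$. Here and below $T_0=0$.

We need $\Gamma$ more precisely. The Epstein zeta function $\zeta(z)=\sum_p\mu_p^{-z}$ continues meromorphically, with polynomial growth in vertical strips [5]. Its only pole is simple, lies at $z=s$ and has residue $sv_D/(2\pi)^D$. Also $\zeta(0)=-1$. In the Mellin representation
$$2\Gamma=\frac1{2\pi i}\int\frac{\pi\,\zeta(z)\,y^z}{z\sin\pi z}\,dz,\qquad s<\mathrm{Re}\,z<1,$$
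we move the contour to $\mathrm{Re}\,z=-1/2$ and obtain
$$\Gamma=ay^s-\tfrac12\log y+\tfrac12\zeta'(0)+O(y^{-1/2}).\tag{10}$$

The function $\lambda L/2+\Gamma(\lambda)$ is minimized at the unique $\lambda_N$ for which $m=\lambda L$. By (9),
$$\lambda_NL\sim M:=(2sa)^{1/(1+s)}(NL)^{s/(1+s)}.\tag{11}$$
The value $\lambda=M/L$ minimizes $\lambda L/2+ay^s$ exactly, and $\log y$ changes by $o(1)$ between $M/L$ and $\lambda_N$. Hence
$$\frac{\lambda_NL}2+\Gamma(\lambda_N)=\frac{1+s}{2s}M-\frac12\log\frac{NL}M+\frac12\zeta'(0)+o(1).\tag{12}$$

We can now give the algorithm. Assume $\kappa:=8b/\lambda\le1$. Starting from $\phi_0=0$, update the field by solving
$$\lambda A\phi_{t+1}-(t+1)Q_{\phi_{t+1}}=\lambda A\phi_t-tQ_{\phi_t}-\delta_{x_{t+1}}.\tag{13}$$
This uses only the current field and the new example. By (3), $\phi_t$ is the classical solution for the first $t$ examples. Write $\bar h=h-\int Q_{\phi_t}h$, and predict with
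$$q_t(x)=\frac{Q_{\phi_t}(x)}{z_t}\exp\Big[\frac{e^\kappa}2G_t(x)\Big],\qquad G_t(x)=\sup_{h\ne0}\frac{\bar h(x)^2}{\lambda\|h\|_A^2+t\,\mathrm{Var}_{\phi_t}(h)}.\tag{14}$$
Here $z_t$ normalizes $q_t$, and $G_t$ is the Green's function of the centered fluctuation at coincident points.

By (4), a new example $x$ changes $\ell_\lambda$ by
$$\log Q_{\phi_t}(x)+\max_h\Big[-\bar h(x)-\frac\lambda2\|h\|_A^2-(t+1)K_{\phi_t}(h)\Big].$$
At the maximizer the bracket is nonnegative. Thus $\frac\lambda2\|h\|_A^2\le\mathrm{osc}\,h\le2\sqrt b\,\|h\|_A$, which forces $\mathrm{osc}\,h\le\kappa$. By (5), the bracket is then at most $e^\kappa G_t(x)/2$. The change of $\ell_\lambda$ is therefore at most $\log q_t(x)+\log z_t$.

Since $G_t\le\kappa/2$, the exponential in (14) is at most $1+e^{2\kappa}G_t/2$. Using (8),
$$\log z_t\le\frac{e^{2\kappa}}2\int Q_{\phi_t}G_t=\frac{e^{2\kappa}}2\,\mathrm{tr}\frac{I_{\phi_t}}{\lambda+tI_{\phi_t}}\le\frac{e^{2\kappa}}2\sum_p\frac1{\lambda\mu_p+t}.$$
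Summing over $t$, we find for every $N$, every sequence and every $\phi$ that
$$\ell(\phi)-\log q\le\frac\lambda2\|\phi\|_A^2+e^{2\kappa}\Big(\Gamma+\frac b{2\lambda}\Big).\tag{15}$$
At $\lambda=\lambda_N$ we have $\kappa\Gamma=O(1)$, so the regret exceeds (12) by at most $O(1)$.

To see how far this is from optimal, we evaluate (2). From now on $\lambda$ is any sequence with $\lambda\asymp M$, so that $m\asymp\Gamma\asymp M$. The letters $c,C$ denote positive constants independent of $N$. Put
$$\sigma=\sqrt{m/N},\qquad g=m/\sqrt N .$$
The parameter $g$ tends to zero as a power of $N$, precisely because $2\alpha>D$.

The first step is to control all higher loops. Let
$$\nu_\phi=e^{\Gamma_\phi-N\mathrm{Var}_\phi(h)/2}\,\gamma_\lambda,\qquad U(h)=N\big[K_\phi(h)-\tfrac12\mathrm{Var}_\phi(h)\big].$$
Then $\nu_\phi$ is a Gaussian probability measure, and $J(\phi)=e^{-\Gamma_\phi}\mathbb E_{\nu_\phi}e^{-U}$. We claim that, uniformly over fields with $\|\phi\|_\infty$ below any fixed bound,
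$$\mathbb E_{\nu_\phi}\big|e^{-U}-1\big|\to0.\tag{16}$$

The proof uses Dudley's entropy bound and Gaussian concentration [6]. The latter states that $\mathbb Ee^{v(f-\mathbb Ef)}\le e^{v^2\Lambda^2/2}$ if $f$ is $\Lambda$-Lipschitz in the Cameron–Martin norm. Consider any centered Gaussian field with covariance at most $C(\lambda A+N)^{-1}$. The measure $\nu_\phi$ is one, because $\mathrm{Var}_\phi(h)\asymp\|h\|_2^2$. For such a field, $\|h\|_\infty/\sigma$ and $\sqrt N\|h\|_2$ are bounded by $C$ times the Cameron–Martin norm. Its increments have variance at most $C\min(\sigma^2,|x-x'|^{2\beta})$ for some fixed $\beta>0$. Hence $\mathbb E\|h\|_\infty\le C\sigma\sqrt{\log N}$. We also have $\mathbb EN\|h\|_2^2\le Cm$.

Let $r_0=\log N$ and $r_1=C_1\sqrt m$, with $C_1$ large, and define the convex symmetric sets
$$\Omega_r=\{h:\ \|h\|_\infty\le r\sigma,\ \ \sqrt N\|h\|_2\le r_1\}.$$
By concentration,
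$$\Pr(\Omega_r^c)\le2e^{-cr^2}\qquad(r_0\le r\le r_1),\tag{17}$$
where $c$ does not depend on $C_1$.

We first remove the exterior of $\Omega_{r_1}$. Since $\lambda\asymp m\asymp\Gamma$, there is a constant $C_0$ with
$$\gamma_\lambda(\|h\|_\infty>C_0)\le e^{-\Gamma-m}.\tag{18}$$
On $\|h\|_\infty\le C_0$, (5) gives $K_\phi(h)\ge c'\|h\|_2^2/2$. There $e^{-NK_\phi}\gamma_\lambda$ is dominated by the Gaussian measure with covariance $(\lambda A+c'N)^{-1}$. Apply (17) to this measure and choose $C_1$ large enough. Together with (18), this gives $\int_{\Omega_{r_1}^c}e^{-NK_\phi}d\gamma_\lambda\le2e^{-\Gamma-m}$. As $\Gamma_\phi\le\Gamma$, the exterior contributes at most $2e^{-m}$ to $\mathbb E_{\nu_\phi}e^{-U}$.

Inside $\Omega_{r_1}$ we have $\|h\|_\infty\le C_1g\to0$. With $\bar h=h-\int Q_\phi h$, the derivative of $U$ in a direction $f$ is
$$-N\int Q_\phi\big(e^{-\bar h-K_\phi(h)}-1+\bar h\big)f .$$
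Its modulus is at most $CN\|h\|_\infty\|h\|_2\|f\|_2$. On $\Omega_r$, therefore, $U$ is $Crg$-Lipschitz for the norm $\sqrt N\|\cdot\|_2$. Extend it from $\Omega_r$ to a function $U_r$ with the same Lipschitz constant everywhere.

The cubic term of $U$ is odd, so Taylor's formula gives, on $\Omega_{r_0}$,
$$|U(h)+U(-h)|\le CN\|h\|_\infty^2\|h\|_2^2\le Cr_0^2g^2 .$$
By concentration, symmetry and (17), some $h\in\Omega_{r_0}$ has both $U_r(h)$ and $U_r(-h)$ within $Crg$ of $\mathbb E_{\nu_\phi}U_r$. Since $r_0g\to0$, it follows that $|\mathbb E_{\nu_\phi}U_r|\le Crg$. Hence
$$\mathbb E_{\nu_\phi}e^{\pm2U_r}\le e^{C(rg+r^2g^2)} .$$

By this bound, (17) and the Cauchy–Schwarz inequality, the shell $\Omega_r\setminus\Omega_{r/2}$ contributes at most $Ce^{-cr^2}$ to $\mathbb E_{\nu_\phi}e^{-U}$ when $2r_0\le r\le r_1$. We remove the shells with $r=r_1,r_1/2,\dots$, whose total contribution tends to zero. What remains is one set $\Omega_r$ with $r_0\le r<2r_0$. It has probability tending to one, and $\mathbb E_{\nu_\phi}|e^{-U_r}-1|\to0$ because $r_0g\to0$. This proves (16). In particular, $J(\phi)=e^{-\Gamma_\phi+o(1)}$, and the posterior is close to $\nu_\phi$ in total variation.

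The second step is to compute the penalized integral. By (6),
$$Z_\lambda:=\int e^{\ell_\lambda}\,dx_1\cdots dx_N=\mathbb E_{B_\lambda}\big[1/J(\hat\phi)\big].$$
To sample from $B_\lambda$, draw $\psi$ from $\gamma_1$, put $\phi^*=\psi/\sqrt\lambda$, and draw the examples independently from $Q_{\phi^*}$. The symbols $O_P$ and $o_P$ refer to this experiment.

Given the examples, $h=\phi^*-\hat\phi$ has the posterior law. By (7) and (18), $\|h\|_\infty\le C_0$ with probability at least $1-e^{-m}$. Thus $\|\hat\phi\|_\infty\le C_0+1$ with probability tending to one, and (16) applies. It yields
$$\|h\|_2=O_P(\sigma),\qquad \|h\|_\infty=O_P(\sigma\log N)=o_P(\lambda^{-1/2}).\tag{19}$$
Consequently $u=Q_{\hat\phi}-1$ satisfies $\|\sqrt\lambda\,u+\psi\|_\infty=o_P(1)$.

Let $T$ be the Fourier multiplier $T_p$, and let $H=T^{1/2}(u-u\otimes u)T^{1/2}$, where the first $u$ acts by multiplication. Then $\Gamma_{\hat\phi}-\Gamma=\frac12\log\det(1+H)$. Because $\int u=0$, we have $\mathrm{tr}H=O(\|u\|_\infty^2)$. Furthermore $\|H\|=O(\|u\|_\infty)$, and
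$$\mathrm{tr}H^2=\sum_k|u_k|^2\sum_pT_pT_{p+k}+O(\|u\|_\infty^3).$$
The higher terms of the determinant are $O(m\|u\|_\infty^3)=o_P(1)$. Each inner sum is at most $m$, so (9) and dominated convergence give
$$\Gamma_{\hat\phi}-\Gamma=-\frac{(1-s)m}{4\lambda}\|\psi\|_2^2+o_P(1).$$
By (7), $e^{-\Gamma}/J\le1$, so we may take expectations. Whenever $m/\lambda\to L$, the Gaussian integral over $\psi$ gives
$$\log Z_\lambda=\Gamma-\Xi+o(1),\qquad \Xi=\frac12\sum_p\log\Big(1+\frac{(1-s)L}{2\mu_p}\Big).\tag{20}$$

The third step is to restore the constraint, which requires the dependence of $\ell_\lambda$ on $\lambda$. We first show that, for deterministic weights $w_p=w_{-p}\in[0,1]$,
$$\sum_pw_p\lambda\mu_p|\hat\phi_p|^2=\sum_pw_pT_p+O_P(\sqrt m).\tag{21}$$
Write $Q_{\hat\phi}-Q_{\phi^*}=h+\rho$. By (19),
$$\|\rho\|_2=O_P\big((\|\phi^*\|_\infty+\|\hat\phi\|_\infty)\|h\|_2\big)=O_P(N^{-1/2}).$$
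With $\eta=\sqrt N(Q_{\phi^*}-P_N)$, Eq. (3) becomes $\hat\phi_p=T_p(\phi_p^*+\rho_p+\eta_p/\sqrt N)$. The left side of (21) therefore equals
$$\sum_p\omega_p\big|\sqrt N\phi_p^*+\eta_p+\sqrt N\rho_p\big|^2,\qquad\omega_p=w_pT_p(1-T_p).$$

Without $\rho$, this sum has three parts.

- The Gaussian part $\sum\omega_pN|\phi_p^*|^2$ has mean $\sum w_pT_p^2$ and variance at most $2m$.
- Given $\phi^*$, the cross term is centered. Its variance is at most $4\|Q_{\phi^*}\|_\infty\sum\omega_p^2N|\phi_p^*|^2=O_P(m)$.
- Given $\phi^*$, the part $\sum\omega_p|\eta_p|^2$ has mean $\sum\omega_p+O_P(1)$. It equals $\|N^{-1/2}\sum_i\xi_i\|^2$ for independent, identically distributed, centered vectors with $\|\xi_i\|^2\le4m$. Their covariance $\Sigma$ has norm at most $\|Q_{\phi^*}\|_\infty$ and trace at most $m$. The variance is thus at most $16m^2/N+2\,\mathrm{tr}\,\Sigma^2=O_P(m)$.

The means add up to $\sum w_pT_p+O_P(1)$. Restoring $\rho$ changes the square root of the sum by $O_P(1)$, and hence the sum by $O_P(\sqrt m)$. This proves (21). The choices $w_p=1$ and $w_p=1-T_p$ give
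$$Y:=\frac{m-\lambda\|\hat\phi\|_A^2}{2\sqrt m}=O_P(1),\qquad V:=\sum_p\frac{\lambda^2\mu_p^2|\hat\phi_p|^2}{\lambda\mu_p+N}=sm\,(1+o_P(1)).$$

Now let $\lambda'=\lambda(1+\varepsilon)$ with $|\varepsilon|\le1/2$. By (4),
$$\ell_{\lambda'}-\ell_\lambda=-\frac{\varepsilon\lambda}2\|\hat\phi\|_A^2+\max_h\Big[-\varepsilon\lambda\langle\hat\phi,h\rangle_A-\frac{\lambda'}2\|h\|_A^2-NK_{\hat\phi}(h)\Big].$$
Use the norm $\|h\|_*^2=\lambda\|h\|_A^2+N\|h\|_2^2$, in which the linear term has dual norm $|\varepsilon|\sqrt V$. On the ball $\|h\|_*\le4\sqrt m$ we have $\|h\|_\infty\le4g$. There (5) gives $K_{\hat\phi}(h)=\frac12\|h\|_2^2(1+o_P(1))$, uniformly in $h$. With probability tending to one, the bracket is negative on the boundary of the ball. By concavity its maximum then lies inside. Hence, uniformly in $\varepsilon$,
$$\ell_{\lambda'}-\ell_\lambda+\frac{\varepsilon m}2=\varepsilon\sqrt m\,Y+\frac{\varepsilon^2m}2\big[s+O(\varepsilon)+o_P(1)\big].\tag{22}$$
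Expanding the logarithms in $\Gamma$ and using $\sum(2T_p-T_p^2)\sim(1+s)m$, we also have
$$\Gamma(\lambda')-\Gamma(\lambda)+\frac{\varepsilon m}2=\frac{\varepsilon^2m}2\Big[\frac{1+s}2+O(\varepsilon)+o(1)\Big].\tag{23}$$

Take $\lambda=\lambda_N$, so that $m=\lambda L$. For $\theta>-\sqrt m$, let $X(\theta)$ be the left side of (22) at $\varepsilon=\theta/\sqrt m$. It is convex, with $X(0)=0$ and $X(\theta)\ge\theta Y$. Lagrange duality gives
$$\max_{\|\phi\|_A^2\le L}\ell(\phi)=\inf_{\lambda'>0}\Big(\ell_{\lambda'}+\frac{\lambda'L}2\Big)=\ell_\lambda+\frac{\lambda L}2+\inf_\theta X(\theta).$$
Let $\bar{\mathbb E}$ denote expectation under the density $e^{\ell_\lambda}/Z_\lambda$. Then (2) reads
$$\mathcal R_N=\frac{\lambda L}2+\log Z_\lambda+\log\bar{\mathbb E}\,e^{\inf X}.\tag{24}$$
By (6), (7) and (20), this density is at most $CB_\lambda$, so all our estimates in probability remain valid under it.

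The limiting law of $Y$ follows from (20) itself. For each fixed $\theta$, (20) and (23) give
$$\bar{\mathbb E}\,e^{X(\theta)}=e^{\varepsilon m/2}Z_{\lambda'}/Z_\lambda\to e^{(1+s)\theta^2/4}.$$
Convexity gives $2X(\theta)\le X(2\theta)$, so $e^{X(\theta)}$ and $e^{\theta Y}$ are uniformly integrable. By (22), $X(\theta)=\theta Y+s\theta^2/2+o_P(1)$, locally uniformly in $\theta$. Hence $\bar{\mathbb E}e^{\theta Y}\to e^{(1-s)\theta^2/4}$, and $Y$ is asymptotically a centered Gaussian of variance $(1-s)/2$.

Convexity also gives $\inf X=-Y^2/2s+o_P(1)$. As $e^{\inf X}\le1$, we conclude that $\bar{\mathbb E}e^{\inf X}\to\sqrt{2s/(1+s)}$. Inserting this, (12) and (20) into (24), we arrive at our main result. For every $D\ge1$, $\alpha>D/2$ and $L>0$, with $M$ and $\Xi$ defined in (11) and (20),
$$\boxed{\ \mathcal R_N=\frac{1+s}{2s}M-\frac12\log\frac{NL}M+\frac12\zeta'(0)-\Xi+\frac12\log\frac{2s}{1+s}+o(1).\ }\tag{25}$$
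For $D=\alpha=1$, the case studied in Ref. [1], we have $a=1/2$ and $\zeta'(0)=0$. The formula becomes
$$\mathcal R_N=\frac32\Big(\frac{NL}4\Big)^{1/3}-\frac13\log(2NL)-\log\frac{\sinh(\sqrt L/4)}{\sqrt L/4}+\frac12\log\frac23+o(1).$$

Comparing (25) with (12) and (15), we see that the recursion (13), (14) at $\lambda=\lambda_N$ has regret $\mathcal R_N+O(1)$. No algorithm can improve on it by more than a bounded amount. By (6) and (7), the full Bayesian predictor $B_{\lambda_N}$ exceeds $\mathcal R_N$ by at most $\Xi+\frac12\log\frac{1+s}{2s}+o(1)$.

The condition $2\alpha>D$ cannot be relaxed. Otherwise $b=\infty$, and the ball contains trigonometric polynomials with arbitrarily large $d=-\min\phi$ and bounded $\|\phi\|_2$. Chebyshev's inequality gives $\int e^{-\phi}\le e^{d/2}+Ce^d/d^2$. By translation, $\sup_\phi Q_\phi(x)=\infty$ at every $x$. Thus $\mathcal R_1=\infty$, and $\mathcal R_N$ is nondecreasing in $N$.

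So far the coupling has been tuned to a known horizon $N$. To remove this assumption, mix the densities $q$ of the recursions with $\lambda=j^2\ge\max(4,8b)$, for integer $j$, using weights proportional to $1/(j\log^2j)$. The integer nearest to $\sqrt{\lambda_N}$ has $\lambda/\lambda_N-1=O(M^{-1/2})$, which costs $O(1)$ by (23). The mixture depends on neither $N$ nor $L$. For every fixed $L$ it satisfies
$$\mathrm{Reg}_N\le\mathcal R_N+\tfrac12\log M+2\log\log N+O(1).\tag{26}$$

The term $\frac12\log M$ is unavoidable, even when $L$ is known. The equation $m=\lambda L$ shows that both $\lambda_n$ and $n/\lambda_n$ increase with $n$. Hence $1\le\lambda_{n+1}/\lambda_n\le1+1/n$, while $\lambda_{2N}/\lambda_N\to2^{s/(1+s)}$. Fix a small $\varepsilon_0$ and a large $\tau$. We can then choose at least $c\sqrt M$ horizons $n_j\in[N,2N]$ such that
$$\tau/\sqrt M\le|\lambda_{n_i}/\lambda_{n_j}-1|\le\varepsilon_0\qquad(i\ne j).$$

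Using only the first $N$ examples, compute $F_j=\ell_\lambda-\Gamma(\lambda)$ at $\lambda=\lambda_{n_j}$. The events $E_j=\{F_j>F_i\text{ for all }i\ne j\}$ are disjoint. Under $B_{\lambda_{n_j}}$, with $\varepsilon=\lambda_{n_i}/\lambda_{n_j}-1$, Eqs. (22) and (23) give
$$F_i-F_j=\varepsilon\sqrt m\,Y-\frac{\varepsilon^2m}2\Big[\frac{1-s}2+O(\varepsilon_0)+o_P(1)\Big],$$
uniformly in $i$. Our estimates hold along every sequence $\lambda\asymp M$, and so are also uniform in $j$. Since $Y=O_P(1)$, a large $\tau$ makes $B_{\lambda_{n_j}}(E_j^c)$ as small as we wish.

By (6), (7), (12) and (25), $q_n^*\le CB_{\lambda_n}$. We may therefore arrange that $q_{n_j}^*(E_j)\ge1/2$ for all $j$. Suppose a single algorithm $q$ has $\mathrm{Reg}_n(q)\le\mathcal R_n+e_N$ for all $n\in[N,2N]$. Then $q\ge e^{-e_N}q_n^*$ at each of these horizons, so $q(E_j)\ge e^{-e_N}/2$. Summing over the disjoint events, we obtain
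$$\max_{N\le n\le2N}\big[\mathrm{Reg}_n(q)-\mathcal R_n\big]\ge\tfrac12\log M-O(1).\tag{27}$$
The price of an unknown horizon is thus $\frac{D}{2(2\alpha+D)}\log N+O(\log\log N)$.

We close by comparing these results with earlier work. The classical equation and the one-loop term $ay^s\int Q^s$ come from Refs. [1,2], where the loop expansion was used formally. Equation (16) justifies truncating it. The curvature of this term at the uniform distribution produces $\Xi$, so the functional that Aida introduced as a counterterm reappears in the exact minimax value. Linearizing (13) gives a Green's function update like his, without the counterterm. Our guarantee is proved for the implicit form (13).

For independent examples from a $Q^*$ in the ball, (15) bounds the time-averaged Kullback–Leibler error by $(1+o(1))\frac{1+s}{2s}M/N$. For nearby distributions, this error is half the quadratic error of Ref. [2]. The bound needs no cut-off. Its constant is optimal for individual sequences, but we do not claim that it is optimal on average.

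Expansions of the minimax regret to $o(1)$ are well developed in finite dimension [3,7]. For nonparametric classes, entropy methods give rates [8]. Mourtada [9] determined the regret of Gaussian sequence models, including ellipsoids, up to constant factors. Sharp leading terms are known for the average risk in Gaussian regression [10] and for certain logistic sources with infinite memory [11]. Equation (25) gives the leading constant and every further non-vanishing term for a smoothness class of densities.

Several ingredients have precedents. The variational argument for (7) follows Kakade, Ng, Seeger and Foster [12]; translation invariance makes it hold here without a bound on the curvature of the loss. The integral $Z_\lambda$ is the normalizer of the luckiness code [13]. The predictor (14) is an infinite-dimensional relative of the last-step minimax and flattened leader rules [14]. The condition $g\to0$ parallels Katsevich's condition $d^2\ll N$ for Laplace's method in dimension $d$ [15], and Spokoiny [16] studied that method in terms of an effective dimension. Watanabe and Roos [17] showed that an unknown horizon can prevent exact asymptotic minimaxity for finite alphabets.

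Our proof uses periodic boundary conditions and a fixed radius $L$. A boundary should add surface terms to (10), and we leave their evaluation open.

---

[1] W. Bialek, C. G. Callan and S. P. Strong, Phys. Rev. Lett. **77**, 4693 (1996).

[2] T. Aida, *Field Theoretical Analysis of On-line Learning of Probability Distributions*, cond-mat/9911474 (1999).

[3] J. Rissanen, IEEE Trans. Inf. Theory **42**, 40 (1996).

[4] Yu. M. Shtarkov, Probl. Peredachi Inf. **23**(3), 3 (1987).

[5] A. Terras, *Harmonic Analysis on Symmetric Spaces and Applications I* (Springer, 1985).

[6] V. I. Bogachev, *Gaussian Measures* (AMS, 1998); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[7] J. Takeuchi and A. R. Barron, arXiv:2406.17929.

[8] M. Opper and D. Haussler, in *The Mathematics of Information Coding, Extraction and Distribution* (Springer, 1999); N. Cesa-Bianchi and G. Lugosi, Mach. Learn. **43**, 247 (2001); B. Bilodeau, D. J. Foster and D. M. Roy, arXiv:2007.01160.

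[9] J. Mourtada, arXiv:2303.07279.

[10] X. Xu and F. Liang, arXiv:1010.2064.

[11] V. Aggarwal, arXiv:2608.26515.

[12] S. M. Kakade and A. Y. Ng, *Online Bounds for Bayesian Algorithms*, NIPS (2004); S. M. Kakade, M. W. Seeger and D. P. Foster, *Worst-Case Bounds for Gaussian Process Models*, NIPS (2005).

[13] P. D. Grünwald, *The Minimum Description Length Principle* (MIT Press, 2007).

[14] E. Takimoto and M. K. Warmuth, *The Last-Step Minimax Algorithm*, ALT (2000); W. Kotłowski, P. Grünwald and S. de Rooij, *Following the Flattened Leader*, COLT (2010).

[15] A. Katsevich, arXiv:2306.07262 and arXiv:2406.12706.

[16] V. Spokoiny, arXiv:2204.11038.

[17] K. Watanabe and T. Roos, J. Mach. Learn. Res. **16**, 2357 (2015).
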